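\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\X}{\mathrm{X}}
\renewcommand{\L}{\mathsf{L}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\re}{Re}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
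\allowdisplaybreaks

\begin{document}

\title[Sharp Hermite--Galerkin error estimates]{Sharp error estimates for Hermite--Galerkin approximations of kinetic Fokker--Planck equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rate of convergence of the Hermite--Galerkin method in velocity for the kinetic Fokker--Planck equation, with position in $\T^d$ or $\R^d$. If the initial data have $2s$ derivatives in velocity and $2s/3$ derivatives in position, then truncation at degree $m$ gives a space-time $\L^2$ error of order $m^{-s-1/2}$. The rate is optimal, and the regularity of the data can be recovered from the errors. This improves an estimate of Avelin, Hou and Nystr\"om by two powers of $m$. At positive times we prove convergence in operator norm, faster than every power of $m$. For analytic periodic potentials the rate is $\exp(-cm^{3/4})$, and the exponent $3/4$ is sharp. The main tool is a subelliptic estimate for the truncated Brinkman hierarchy which is uniform in $m$.
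\end{abstract}

\maketitle

\section{Introduction and statement of main results}

A particle with position $x$ and velocity $v$, moving in a potential $U(x)$ under friction and white noise, has a probability density $p(t,x,v)$ which solves
\begin{equation*}
\partial_t p=\nabla_v\cdot(\nabla_v p+vp)-v\cdot\nabla_x p+\nabla_xU\cdot\nabla_v p .
\end{equation*}
The relative density $u=e^{U(x)+|v|^2/2}p$ then satisfies $\partial_tu=\cL u$, where
\begin{equation*}
\cL:=\Delta_v-v\cdot\nabla_v-v\cdot\nabla_x+\nabla_xU\cdot\nabla_v .
\end{equation*}
This paper concerns the approximation of the Cauchy problem
\begin{equation}\label{ivp}
\begin{cases}
\partial_tu-\cL u=f&\text{in }(0,T)\times D\times\R^d,\\
u=g&\text{on }\{t=0\}\times D\times\R^d,
\end{cases}
\end{equation}
where $D=\T^d=(\R/2\pi\Z)^d$ or $D=\R^d$. Throughout we assume that
\begin{equation}\label{assU}
U\in C^\infty(D;\R),\qquad \nabla_x^kU\in\L^\infty(D)\quad\text{for all }k\geq2 .
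\end{equation}
Let $P_m$ be the orthogonal projection onto Hermite polynomials in $v$ of total degree at most $m$. The Galerkin approximation $u_m=P_mu_m$ is defined by
\begin{equation}\label{gal}
\partial_tu_m-P_m\cL u_m=P_mf,\qquad u_m(0)=P_mg .
\end{equation}
This is a hyperbolic system in $(t,x)$, the truncated Brinkman hierarchy, which goes back to Grad \cite{Gra} and Brinkman \cite{Bri}; see also Risken \cite{Ris}. Our aim is to find the exact order of $u-u_m$.

The closest earlier work is that of Avelin, Hou and Nystr\"om \cite{AHN}, whose setting we adopt. For $D=\T^d$, $k\geq2$ and $0\leq l\leq k-2$, their Theorem 1 states that
\begin{equation}\label{AHN}
\norm{u-u_m}_{\rH^l_{t,x,v}}\leq Cm^{-(k-l-\frac32)}\bigl(\norm{g}_{\rH^k_{x,v}}+\norm{f}_{\rH^k_{t,x,v}}\bigr),
\end{equation}
in norms recalled below. For $D=\R^d$ and compactly supported perturbations of a quadratic potential, they obtain weak convergence of periodic approximations, without a rate.

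Among other numerical studies, Fok, Guo and Tang \cite{FGT} proved spectral accuracy of Hermite schemes in one dimension. Sarna, Giesselmann and Torrilhon \cite{SGT} bounded the error of Grad's expansion for linear kinetic equations in terms of the regularity of the solution, and Roussel and Stoltz \cite{RS} analysed Galerkin methods for the stationary problem. Discretizations which preserve hypocoercivity, in the sense of \cite{Vil,DMS}, are studied in \cite{BF,CBXF,DG}. To our knowledge, \eqref{AHN} is the best bound for \eqref{gal} in terms of the data that has appeared.

For the equation itself, Bouchut \cite{Bou} showed that one derivative in $v$ yields one third of a derivative in $x$, and Niebel and Zacher \cite{NZ} identified the corresponding spaces of initial data for the Kolmogorov equation. Global hypoelliptic estimates with a potential are due to H\'erau and Nier \cite{HN} and H\'erau \cite{Her}, and a variational theory is developed in \cite{AAMN}. The system \eqref{gal} is hyperbolic and does not smooth in $x$. Our main observation is that it nevertheless retains the full gain of one third of a derivative for spatial frequencies up to $m^{3/2}$, and that it damps all higher frequencies at a rate proportional to $m$.

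\subsection{Function spaces and weak solutions}
Let $\ud\mu=(2\pi)^{-d/2}e^{-|v|^2/2}\ud v$ and $\ud\eta=e^{-U(x)}\ud x$. We write $(\cdot,\cdot)$ and $\norm{\cdot}$ for the inner product and norm of the complex space $\cH:=\L^2(D\times\R^d,\ud\eta\ud\mu)$, and we also use $\norm{\cdot}$ for the operator norm. We abbreviate $\L^p((0,T);\cH)$ by $\L^p_t$. The operators
\begin{equation*}
N:=-\Delta_v+v\cdot\nabla_v,\qquad W:=-\Delta_x+\nabla_xU\cdot\nabla_x,
\end{equation*}
defined by the forms $\norm{\nabla_vw}^2$ and $\norm{\nabla_xw}^2$, are nonnegative, self-adjoint and commute. Put
\begin{equation*}
\nu:=1+N,\qquad\omega:=1+W,\qquad\Lambda:=N+\omega^{1/3}.
\end{equation*}
For $s,q\in\R$, let $\X^{s,q}$ be the Hilbert space with norm
\begin{equation*}
\norm{w}_{\X^{s,q}}:=\norm{\Lambda^s\omega^qw},
\end{equation*}
and let $\X^s:=\X^{s,0}$. For $s\geq0$, a function in $\X^s$ has $2s$ derivatives in $v$ and $2s/3$ derivatives in $x$. The index $q$ records $2q$ further derivatives in $x$. The norms of \cite{AHN} are
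\begin{equation*}
\norm{w}^2_{\rH^k_{x,v}}:=\sum_{j+l\leq k}\norm{\nabla_x^j\nabla_v^{2l}w}^2,\qquad
\norm{w}^2_{\rH^k_{t,x,v}}:=\sum_{i+j+l\leq k}\norm{\partial_t^i\nabla_x^j\nabla_v^{2l}w}^2_{\L^2_t}.
\end{equation*}

We let $\Z_+=\{1,2,\dots\}$ and $P_\infty=I$, so that \eqref{ivp} is the case $m=\infty$ of \eqref{gal}.

\begin{definition}
Let $m\in\Z_+\cup\{\infty\}$, $g\in\cH$ and $\nu^{-1/2}f\in\L^2_t$. A weak solution to \eqref{gal} is a function $u_m\in C([0,T];P_m\cH)$ with $\nu^{1/2}u_m\in\L^2_t$ and $u_m(0)=P_mg$ which satisfies the equation in the sense of distributions.
\end{definition}

The condition on $f$ means that $f\in\L^2((0,T);\L^2_\eta(\rH^{-1}_\mu))$, and for $m=\infty$ these are the weak solutions of \cite{AAMN,AHN}. They exist and are unique by Proposition \ref{prop:wp}. We always write $u=u_\infty$.

\subsection{Statement of main results}
The first theorem gives the order of convergence on the whole interval $[0,T]$.

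\begin{theorem}\label{Thm1}
Let $D=\T^d$ or $D=\R^d$, let $T>0$, and assume \eqref{assU}. Let $s,q\geq0$ and $r\leq s$ be real numbers. There are constants $C,c>0$, depending only on $d,T,U,r,s,q$, for which the following holds.
\begin{enumerate}
\item[(i)] If $\cN_{s,q}:=\norm{g}_{\X^{s,q}}+\norm{\nu^{-1/2}f}_{\L^2((0,T);\X^{s,q})}$ is finite, then for all $m\in\Z_+$,
\begin{multline}\label{main}
\sup_{0\leq t\leq T}\norm{u(t)-u_m(t)}_{\X^{r,q}}+\norm{(m+N)^{1/2}(u-u_m)}_{\L^2((0,T);\X^{r,q})}\\
\leq Cm^{-(s-r)}\cN_{s,q}.
\end{multline}
\item[(ii)] Let $f=0$. For each $m\in\Z_+$ there is a nonzero $g\in\X^{s,q}$ for which both terms on the left of \eqref{main} are at least $cm^{-(s-r)}\cN_{s,q}$. This remains true if $u_m$ is replaced by any function with values in $P_m\cH$.
\item[(iii)] Let $f=0$, $s>0$ and $g\in\cH$. Then, with infinite values allowed,
\begin{equation}\label{inverse}
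c\norm{g}^2_{\X^s}\leq\norm{g}^2+\sum_{m=1}^\infty m^{2s}\norm{u-u_m}^2_{\L^2_t}\leq C\norm{g}^2_{\X^s}.
\end{equation}
\end{enumerate}
\end{theorem}

For $r=s=q=0$, part (i) shows that $\norm{u-u_m}_{\L^2_t}=O(m^{-1/2})$ for \emph{every} weak solution. Part (iii) shows that neither the number $2s$ of velocity derivatives nor the number $2s/3$ of spatial derivatives can be lowered. In the norms of \cite{AHN} we obtain the following.

\begin{corollary}\label{cor:Hk}
Let $D,T,U$ be as in Theorem \ref{Thm1}, let $k,l\geq0$ be integers, and suppose that $\mathcal M_k:=\norm{g}_{\rH^k_{x,v}}+\norm{f}_{\rH^k_{t,x,v}}$ is finite. Then, with $C=C(d,T,U,k)$,
\begin{align}
\norm{u-u_m}_{\L^2((0,T);\rH^l_{x,v})}&\leq Cm^{-(k-l+\frac12)}\mathcal M_k&&\text{if }l\leq k,\label{cor1}\\
\norm{u-u_m}_{\rH^l_{t,x,v}}&\leq Cm^{-(k-\frac32l+\frac12)}\mathcal M_k&&\text{if }3l\leq2k+1.\label{cor2}
\end{align}
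Both exponents are optimal, already for $D=\T^d$ and $U=0$.
\end{corollary}

\begin{remark}
For the error and its derivatives in $x$ and $v$, \eqref{cor1} improves \eqref{AHN} by the factor $m^{-2}$. For instance, when $k=2$ the $\L^2$ rate is $m^{-5/2}$ rather than $m^{-1/2}$. The sharpness discussed in \cite[Remark 5.1]{AHN} concerns the size of a residual, not of the error.

A time derivative costs $m^{3/2}$. Thus \eqref{cor2} is stronger than \eqref{AHN} for $l\leq3$ and has the same exponent for $l=4$. For $l\geq5$, the optimality of \eqref{cor2} shows that \eqref{AHN} cannot hold as stated; see \eqref{timelower}. None of our proofs relies on the estimates of \cite{AHN}.
\end{remark}

At positive times the regularity of $g$ plays no role. Let $S_m(t)g$ denote the solution to \eqref{gal} with $f=0$, and put
\begin{equation*}
S(t):=S_\infty(t),\qquad E_m(t):=S(t)-S_m(t).
\end{equation*}

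\begin{theorem}\label{Thm2}
Let $D,T,U$ be as in Theorem \ref{Thm1}.
\begin{enumerate}
\item[(i)] For every $p\in\Z_+$ there is $C=C(d,T,U,p)$ such that
\begin{equation*}
\norm{E_m(t)}\leq C(mt)^{-p},\qquad 0<t\leq T,\ m\in\Z_+ .
\end{equation*}
\item[(ii)] If $D=\T^d$ and $U$ is real analytic, there are $C,c>0$, depending on $d,T,U$, such that
\begin{equation*}
\norm{E_m(t)}\leq C\exp\bigl(-c\min\{mt,m^{3/4}\}\bigr),\qquad 0<t\leq T,\ m\in\Z_+ .
\end{equation*}
\item[(iii)] The exponent $3/4$ is sharp. Let $D=\T^d$, $t>0$, $g=v_1$, and let $V:\T\to\R$ be real analytic but not the restriction of an entire function. For almost every $\varepsilon\in\R$, the potential $U(x)=\varepsilon V(x_1)$ satisfies
\begin{equation*}
\norm{E_m(t)g}\geq\norm{(I-P_m)S(t)g}\geq\exp(-Cm^{3/4})
\end{equation*}
for some $C<\infty$ and infinitely many $m$.
\end{enumerate}
\end{theorem}

The term $mt$ in (ii) is also needed, since for $U=0$ a Hermite polynomial of degree $m+1$ gives $\norm{E_m(t)}\geq e^{-(m+1)t}$. When the equation relaxes to equilibrium, the bounds extend to all times.

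\begin{corollary}\label{cor:long}
Assume in addition that $\eta(D)<\infty$, and that the norm of $S(t)$ on $\cH_0:=\{w\in\cH:(w,1)=0\}$ tends to zero as $t\to\infty$. Then there are $m_0$ and $c>0$ such that $\norm{E_m(t)}\leq C_pe^{-ct}m^{-p}$ for all $p\in\Z_+$, $m\geq m_0$ and $t\geq1$. In the setting of Theorem \ref{Thm2}(ii), $m^{-p}$ can be replaced by $\exp(-cm^{3/4})$.
\end{corollary}

The additional assumption holds for every smooth $U$ on $\T^d$, and for $U=a|x|^2+P(x)$ on $\R^d$ with $a>0$ and $P\in C_0^\infty$; see \cite{Vil,DMS}.

\subsection{Outline of the proofs}
The central result is Proposition \ref{prop:sub}. It says that \eqref{gal} obeys the energy estimates of a parabolic equation with generator $-\min\{\Lambda,m\}$, uniformly in $m$. We use the mixed term $(\nabla_xw,\nabla_vw)$ from hypocoercivity \cite{Her,Vil}, and as in \cite{HN} we measure spatial frequency with $W$. The new point is to apply the mixed term only to Hermite degrees below $\min\{\omega^{1/3},m\}$, where the truncation is not seen. The remaining degrees are controlled by the dissipation.

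For Theorem \ref{Thm1} we compare $u_m$ with $\chi(\Lambda/m)u$, where $\chi$ is a smooth cutoff, instead of with $P_mu$. The residual is then a commutator, which is smaller by a factor $m$. Proposition \ref{prop:sub} gains a second factor $m$.

For Theorem \ref{Thm2} we pass from smooth to rough data by an iteration which Bramble, Schatz, Thom\'ee and Wahlbin \cite{BSTW} used for parabolic finite element methods. In the analytic case we also use exponential Fourier weights, as in Foias and Temam \cite{FT}, and a complex version of the shift along a controlled trajectory that underlies the coupling of Guillin and Wang \cite{GW}.

\subsection{Organization of the paper}
Section \ref{sec:pre} contains the commutator estimates, and Section \ref{sec:hsys} treats well-posedness. The uniform subelliptic estimate is proved in Section \ref{sec:unif}. Theorem \ref{Thm1} and Corollary \ref{cor:Hk} are proved in Section \ref{sec:thm1}, and Theorem \ref{Thm2} and Corollary \ref{cor:long} in Section \ref{sec:thm2}.

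\section{Preliminaries}\label{sec:pre}

We write $a\lesssim b$ if $a\leq Cb$, where $C$ may depend on $d,T,U$ and on the exponents involved, but never on $m$ or the data. We fix $\chi\in C^\infty(\R;[0,1])$ with $\chi=1$ on $(-\infty,1/2]$ and $\chi=0$ on $[1,\infty)$.

\subsection{Operators and the Hermite basis}
The adjoints of $\partial_{v_i}$ and $\partial_{x_i}$ in $\cH$ are $\partial_{v_i}^*=-\partial_{v_i}+v_i$ and $\partial_{x_i}^*=-\partial_{x_i}+\partial_{x_i}U$. With $U_{ij}:=\partial_{x_i}\partial_{x_j}U$ we have
\begin{equation}\label{ccr}
[\partial_{v_i},\partial_{v_j}^*]=\delta_{ij},\qquad[\partial_{x_i},\partial_{x_j}^*]=U_{ij}.
\end{equation}
Moreover $N=\nabla_v^*\cdot\nabla_v$, $W=\nabla_x^*\cdot\nabla_x$ and
\begin{equation*}
-\cL=N+Y,\qquad Y:=B-B^*,\qquad B:=\nabla_v^*\cdot\nabla_x .
\end{equation*}
From \eqref{ccr} we get
\begin{equation}\label{BB}
[B,\omega]=\sum_{i,j}U_{ij}\partial_{v_i}^*\partial_{x_j},\qquad B^*B-BB^*=W-\sum_{i,j}U_{ij}\partial_{v_i}^*\partial_{v_j}.
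\end{equation}

The normalized Hermite polynomials $\Psi_\alpha(v)=\prod_i\psi_{\alpha_i}(v_i)$ form an orthonormal basis of $\L^2_\mu$, and
\begin{equation*}
N\Psi_\alpha=|\alpha|\Psi_\alpha,\qquad\partial_{v_i}\Psi_\alpha=\sqrt{\alpha_i}\,\Psi_{\alpha-\mathbf e_i},\qquad\partial_{v_i}^*\Psi_\alpha=\sqrt{\alpha_i+1}\,\Psi_{\alpha+\mathbf e_i}.
\end{equation*}
Let $\Pi_n$ be the projection onto degree $|\alpha|=n$. Then $\norm{\partial_{v_i}^*\Pi_n}\leq\sqrt{n+1}$, and $B$ raises the degree by one.

\subsection{Sobolev spaces with respect to the Gibbs measure}
Let $\rH^k_\eta$ consist of the functions on $D$ whose derivatives of order at most $k$ lie in $\L^2_\eta$. By cutting off and mollifying, $C_0^\infty(D)$ is dense in $\rH^k_\eta$. The following lemma is standard.

\begin{lemma}\label{lem:sob}
For integers $k\geq0$, the domain of $\omega^{k/2}$ in $\L^2_\eta$ is $\rH^k_\eta$, with equivalent norms. If $A$ is one of $\partial_{x_i}$, $\partial_{x_i}^*$, $U_{ij}\partial_{x_j}$, then $\omega^{k/2}A\omega^{-(k+1)/2}$ is bounded for every $k\in\Z$.
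\end{lemma}

\begin{proof}
By \eqref{ccr}, $\norm{\partial_{x_i}^*\varphi}^2=\norm{\partial_{x_i}\varphi}^2+(U_{ii}\varphi,\varphi)$. Commuting derivatives and using \eqref{assU}, we see that $A$ and $A^*$ map $\rH^{k+1}_\eta$ boundedly to $\rH^k_\eta$ for $k\geq0$. The first claim is true by definition for $k=0,1$, and it follows that $\rH^k_\eta$ embeds in the domain of $\omega^{k/2}$ for all $k$.

For the converse it suffices, by induction, to show that $\varphi\in\rH^{k+1}_\eta$ and $W\varphi\in\rH^k_\eta$ imply $\varphi\in\rH^{k+2}_\eta$, with a bound. Let $\psi$ be a derivative of $\varphi$ of order $k+1$. It is locally in $\rH^1$ by elliptic regularity. Since $[\partial_{x_i},W]=\sum_jU_{ij}\partial_{x_j}$, we have $W\psi=h_0+\partial_{x_i}h_1$ for some $i$ and some $h_0,h_1\in\L^2_\eta$. Test this equation with $\zeta^2\psi$, where $\zeta\in C_0^\infty(D)$ and $|\zeta|,|\nabla\zeta|\leq1$. The bound for $\partial_{x_i}^*$ gives $\norm{\zeta\nabla\psi}\lesssim\norm{\psi}+\norm{h_0}+\norm{h_1}$, and we let $\zeta\to1$.

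The second claim now follows for $k\geq0$, and for $k<0$ by taking adjoints.
\end{proof}

Let $\cH^\infty:=\bigcap_s\X^s$. This is the space of smooth functions with all derivatives in $\cH$. It is invariant under the operators above, and $C_0^\infty(D\times\R^d)$ is dense in it. Put $\Gamma:=\nu+\omega^{1/2}$. Lemma \ref{lem:sob} and the Hermite relations give the equivalences
\begin{equation}\label{Gamma}
\norm{w}_{\rH^k_{x,v}}\approx\norm{\Gamma^kw},\qquad\norm{w}_{\rH^k_{t,x,v}}\approx\sum_{i=0}^k\norm{\Gamma^{k-i}\partial_t^iw}_{\L^2_t}.
\end{equation}

\subsection{Weights and commutators}
We identify a polynomially bounded function $\theta(n,\lambda)$, defined for $n=0,1,2,\dots$ and $\lambda\geq1/2$, with the operator $\theta(N,\omega)$. Such a function $h>0$ is called \emph{$K$-moderate} if
\begin{equation*}
h(n',\lambda')\leq Kh(n,\lambda)\qquad\text{whenever }|n-n'|\leq1,\ \tfrac12\leq\lambda'/\lambda\leq2 .
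\end{equation*}
Sums, products, real powers and positive multiples of moderate weights are moderate, with controlled constants. The weights $1$, $\nu$, $\omega$ and $\varepsilon N+\omega^{1/3}$ are moderate uniformly in $\varepsilon\in[0,1]$. All the weights to which we apply the next lemma are built from these, so $K$ will not depend on $m$ or $\varepsilon$.

\begin{lemma}\label{lem:comm}
Let $\kappa,h_0,h_1$ be $K$-moderate. Let $\theta$ be real and $C^2$ in $\lambda$, with
\begin{equation*}
|\lambda^j\partial_\lambda^j\theta|\leq h_0\quad(j=0,1,2),\qquad|\theta(n+1,\lambda)-\theta(n,\lambda)|\leq h_1(n,\lambda).
\end{equation*}
Then there is $C=C(d,U,K)$ such that for all $w\in\cH^\infty$,
\begin{align}
\norm{\kappa Bw}+\norm{\kappa B^*w}&\leq C\norm{\kappa\nu^{1/2}\omega^{1/2}w},\label{Bbound}\\
\norm{\kappa[Y,\theta]w}&\leq C\norm{\kappa\nu^{1/2}(\omega^{1/2}h_1+\omega^{-1/2}h_0)w}.\label{comm}
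\end{align}
\end{lemma}

\begin{proof}
For $j\geq0$ let $Q_j$ be the spectral projection of $\omega$ onto $[2^j,2^{j+1})$. Suppose that an operator $A$ raises the degree by one, that $h$ is moderate, and that
\begin{equation}\label{block}
\norm{Q_jA\Pi_nQ_k}\leq C_Lh(n,2^k)2^{-L|j-k|}\qquad\text{for all }L\in\Z_+ .
\end{equation}
A $K$-moderate weight changes by at most a factor $K^{|j-k|+2}$ between the two blocks involved. Hence Schur's test in $(j,k)$ and orthogonality in $n$ give
\begin{equation}\label{schur}
\norm{\kappa Aw}+\norm{\kappa A^*w}\leq C\norm{\kappa hw}.
\end{equation}
By \eqref{BB} and Lemma \ref{lem:sob}, used with the exponents $\pm2L$, both $B$ and $[B,\omega]$ satisfy \eqref{block} with $h=\nu^{1/2}\omega^{1/2}$. This proves \eqref{Bbound}.

Next, put $\theta^\flat(n,\lambda):=\theta(n+1,\lambda)-\theta(n,\lambda)$ and $A:=\sum_n[B,\theta(n+1,\omega)]\Pi_n$. Then $[B,\theta]=-B\theta^\flat+A$, and therefore
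\begin{equation}\label{split}
[Y,\theta]=[B,\theta]+[B,\theta]^*=-B\theta^\flat-\theta^\flat B^*+A+A^*.
\end{equation}
The first two terms are bounded by \eqref{Bbound}, with the weights $\kappa$ and $\kappa h_1$. By \eqref{schur}, it remains to check \eqref{block} for $A$ with $h=\nu^{1/2}\omega^{-1/2}h_0$.

Fix $n,j,k$. Choose $\phi\in C_0^\infty((1/2,2))$ with $\sum_{i\geq0}\phi(2^{-i}\lambda)=1$ for $\lambda\geq1$, and let $\theta_i(\lambda):=\phi(2^{-i}\lambda)\theta(n+1,\lambda)$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
\begin{equation*}
\int_\R|t|\,|\widehat{\theta_i}(t)|\ud t\leq C\norm{\theta_i'}_{\L^2(\R)}^{1/2}\norm{\theta_i''}_{\L^2(\R)}^{1/2}\leq C2^{-i}h_0(n,2^i).
\end{equation*}
Let $A_0:=Q_jB\Pi_nQ_k$. Then $Q_jA\Pi_nQ_k$ is the sum of $[A_0,\theta_i(\omega)]$ over $i$ in the set $\{j,j+1,k,k+1\}$. Since $\norm{[A_0,e^{\ii t\omega}]}\leq|t|\norm{[A_0,\omega]}$, Fourier inversion gives
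\begin{equation*}
\norm{Q_jA\Pi_nQ_k}\leq C\bigl(2^{-j}h_0(n,2^j)+2^{-k}h_0(n,2^k)\bigr)\norm{Q_j[B,\omega]\Pi_nQ_k}.
\end{equation*}
The required bound follows from \eqref{block} for $[B,\omega]$, because $\omega^{-1}h_0$ is moderate.
\end{proof}

\section{The associated hyperbolic system}\label{sec:hsys}

If $u_m=\sum_{|\alpha|\leq m}c^\alpha(t,x)\Psi_\alpha(v)$ and $f=\sum_\alpha f^\alpha\Psi_\alpha$, then \eqref{gal} reads
\begin{equation*}
\partial_tc^\alpha+|\alpha|c^\alpha+\sum_{i=1}^d\Bigl(\sqrt{\alpha_i}\,\partial_{x_i}c^{\alpha-\mathbf e_i}-\sqrt{\alpha_i+1}\,\partial_{x_i}^*c^{\alpha+\mathbf e_i}\Bigr)=f^\alpha,\qquad|\alpha|\leq m,
\end{equation*}
where coefficients with indices out of range are zero. This is the system of \cite{AHN}. We need its well-posedness also on $\R^d$ and for $m=\infty$. We call the data \emph{smooth} if $g\in\cH^\infty$ and $f\in C^\infty([0,T];\cH^\infty)$.

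\begin{proposition}\label{prop:wp}
Let $m\in\Z_+\cup\{\infty\}$, $g\in\cH$ and $\nu^{-1/2}f\in\L^2_t$. Then \eqref{gal} has a unique weak solution $w$, and
\begin{gather}
\tfrac12\norm{w(t)}^2+\int_0^t\norm{N^{1/2}w}^2=\tfrac12\norm{P_mg}^2+\re\int_0^t(P_mf,w),\label{energy}\\
\norm{w}_{\L^\infty_t}+\norm{\nu^{1/2}w}_{\L^2_t}\lesssim\norm{g}+\norm{\nu^{-1/2}f}_{\L^2_t}.\label{basic}
\end{gather}
If the data are smooth, then $w\in C^\infty([0,T];\cH^\infty)$. The operators $S_m(t)$ are contractions, and $S_m(t)^*=\mathcal FS_m(t)\mathcal F$, where $\mathcal Fw(x,v):=w(x,-v)$.
\end{proposition}

\begin{proof}
Suppose first that the data are smooth. Let $M:=N+\omega$ and $P:=P_m\mathbf 1_{[0,R]}(M)$. On the range of $P$, the problem $\partial_tw+Nw+PYw=Pf$, $w(0)=Pg$, is a linear differential equation with bounded coefficients. Lemma \ref{lem:comm}, with $h_0=CM^k$ and $h_1=CM^{k-1}$, gives $\norm{\nu^{-1/2}[Y,M^k]w}\lesssim\norm{M^kw}$. As $Y$ is skew-symmetric,
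\begin{equation*}
\frac12\frac{\mathrm d}{\mathrm dt}\norm{M^kw}^2+\norm{N^{1/2}M^kw}^2\lesssim\bigl(\norm{\nu^{1/2}M^kw}+\norm{M^kf}\bigr)\norm{M^kw}.
\end{equation*}
Gr\"onwall's inequality bounds $\norm{M^kw}_{\L^\infty_t}$ for every $k$, uniformly in $R$. A weak-$*$ limit as $R\to\infty$ solves \eqref{gal}, and by the equation it lies in $C^\infty([0,T];\cH^\infty)$. For this solution \eqref{energy} is immediate, and \eqref{basic} follows. Approximating the data gives existence, \eqref{energy} and \eqref{basic} in general.

The change of variables $(t,v)\mapsto(T-t,-v)$ turns the backward problem $-\partial_tz+Nz-P_mYz=P_m\varphi$, with $z(T)$ given, into \eqref{gal}. So it has smooth solutions for smooth data. By density of $C_0^\infty$ in $\cH^\infty$, these are admissible test functions for any weak solution. This gives uniqueness and the formula for $S_m(t)^*$.
\end{proof}

By \eqref{basic} and lower semicontinuity of the norms, it suffices to prove the upper bounds below for smooth data.

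\section{Uniform subelliptic estimates for the Galerkin approximations}\label{sec:unif}

For $m\in\Z_+\cup\{\infty\}$ define
\begin{equation*}
\phi_m(\ell):=(\ell^{-1}+m^{-1})^{-1},\qquad\Lambda_m:=\phi_m(\Lambda),
\end{equation*}
so that $\Lambda_\infty=\Lambda$. Uniformly in $m$,
\begin{equation}\label{phim}
\tfrac12\min\{\ell,m\}\leq\phi_m(\ell)\leq\min\{\ell,m\},\qquad\phi_m'=\phi_m^2/\ell^2\leq1,\qquad|\ell^2\phi_m''|\leq2\phi_m .
\end{equation}
On $P_m\cH$ we have $\nu\leq\min\{\Lambda,2m\}$, and hence
\begin{equation}\label{nuLam}
\norm{\Lambda_m^{-1/2}P_mw}\leq2\norm{\nu^{-1/2}w}.
\end{equation}

\begin{proposition}\label{prop:sub}
Let $\sigma,q\in\R$ and $m\in\Z_+\cup\{\infty\}$, and let $w$ solve \eqref{gal} with smooth data. Then
\begin{equation*}
\norm{\Lambda_m^\sigma\omega^qw}_{\L^\infty_t}+\norm{\Lambda_m^{\sigma+1/2}\omega^qw}_{\L^2_t}\leq C\bigl(\norm{\Lambda_m^\sigma\omega^qP_mg}+\norm{\Lambda_m^{\sigma-1/2}\omega^qP_mf}_{\L^2_t}\bigr).
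\end{equation*}
The constant $C=C(d,T,U,\sigma,q)$ is independent of $m$ and also serves for all shorter time intervals.
\end{proposition}

\begin{proof}
We may assume $g=P_mg$ and $f=P_mf$.

\smallskip\noindent\emph{Step 1: the case $\sigma=q=0$.} Let
\begin{equation*}
\rho(\lambda):=\phi_m(\lambda^{1/3}),\qquad\theta(n,\lambda):=(\rho/\lambda)^{1/2}\chi(n/\rho),\qquad z:=\theta w .
\end{equation*}
The symbol $\theta$ vanishes for $n\geq\rho$, and $\rho\leq m$. Thus $\theta P_m=\theta$, and the projection disappears from the equation for $z$:
\begin{equation*}
(\partial_t+Y)z=G:=\theta f-\theta Nw+[Y,\theta]w .
\end{equation*}
Put $Z:=B+B^*$. By \eqref{BB},
\begin{equation*}
\re(Zz,Yz)=\norm{Bz}^2-\norm{B^*z}^2=\norm{\nabla_xz}^2-(\nabla_x^2U\,\nabla_vz,\nabla_vz),
\end{equation*}
and consequently
\begin{equation}\label{mult}
\frac12\frac{\mathrm d}{\mathrm dt}(Zz,z)+\norm{\omega^{1/2}z}^2=\re(Zz,G)+\norm{z}^2+(\nabla_x^2U\,\nabla_vz,\nabla_vz).
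\end{equation}

We estimate the terms in \eqref{mult}. On the spectrum of $\omega$ we have $\lambda\geq1$, so $1/2\leq\rho\leq\lambda^{1/3}$ and $\theta\leq1$. The last two terms are therefore $O(\norm{\nu^{1/2}w}^2)$. By \eqref{phim}, $\Lambda_m\leq N+\rho$. Where $\theta\neq0$ we thus have $\nu\leq3\rho$ and $\Lambda_m\leq2\rho$. In particular $\nu^{1/2}\lambda^{1/2}\theta^2\lesssim\rho^{3/2}\lambda^{-1/2}\leq1$, and \eqref{Bbound} gives
\begin{equation}\label{Zz}
|(Zz,z)|\lesssim\norm{\nu^{1/4}\omega^{1/4}z}^2\lesssim\norm{w}^2,\qquad\norm{\rho^{-1/2}Zz}\lesssim\norm{\nu^{1/2}w}.
\end{equation}
Since $\rho^{1/2}\theta\leq\rho^{-1/2}\chi(n/\rho)$, we also have
\begin{equation*}
\norm{\rho^{1/2}\theta f}\lesssim\norm{\Lambda_m^{-1/2}f},\qquad\norm{\rho^{1/2}\theta Nw}\leq\norm{N^{1/2}w}.
\end{equation*}
By \eqref{phim}, Lemma \ref{lem:comm} applies to $\theta$ with $h_0=C(\rho/\lambda)^{1/2}$ and $h_1=C(\rho\lambda)^{-1/2}$. It gives
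\begin{equation*}
\norm{\rho^{1/2}[Y,\theta]w}\lesssim\norm{\nu^{1/2}(1+\rho\omega^{-1})w}\lesssim\norm{\nu^{1/2}w}.
\end{equation*}
Together these bounds yield
\begin{equation*}
|(Zz,G)|\leq\norm{\rho^{-1/2}Zz}\,\norm{\rho^{1/2}G}\lesssim\norm{\nu^{1/2}w}^2+\norm{\Lambda_m^{-1/2}f}^2 .
\end{equation*}
Finally, $\rho(1-\chi(n/\rho)^2)\leq2n$, so that
\begin{equation*}
\norm{\Lambda_m^{1/2}w}^2\leq\norm{\omega^{1/2}z}^2+3\norm{N^{1/2}w}^2 .
\end{equation*}
Integrating \eqref{mult} in time and using \eqref{Zz} at the endpoints, we obtain
\begin{equation*}
\norm{\Lambda_m^{1/2}w}^2_{\L^2_t}\lesssim\norm{w}^2_{\L^\infty_t}+\norm{\nu^{1/2}w}^2_{\L^2_t}+\norm{\Lambda_m^{-1/2}f}^2_{\L^2_t}.
\end{equation*}
On the other hand, \eqref{energy} implies
\begin{equation*}
\norm{w}^2_{\L^\infty_t}+\norm{\nu^{1/2}w}^2_{\L^2_t}\lesssim\norm{g}^2+\norm{\Lambda_m^{-1/2}f}_{\L^2_t}\norm{\Lambda_m^{1/2}w}_{\L^2_t}.
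\end{equation*}
Young's inequality completes this step. The length of the time interval entered only through a factor $1+T$ in the last display.

\smallskip\noindent\emph{Step 2: general $\sigma$ and $q$.} For $0<\varepsilon\leq1$ let
\begin{equation*}
\ell:=\varepsilon n+\lambda^{1/3},\qquad\Theta:=\phi_m(\ell)^\sigma\lambda^q .
\end{equation*}
We have $\varepsilon\Lambda_m\leq\phi_m(\ell)\leq\Lambda_m$. By \eqref{phim}, Lemma \ref{lem:comm} applies to $\Theta$ with $h_0=C\Theta$ and $h_1=C\varepsilon\phi_m(\ell)\ell^{-2}\Theta$, uniformly in $\varepsilon$ and $m$. Since $\lambda^{1/2}\leq\ell^{3/2}$ and $\phi_m(\ell)\leq\ell$, we have $\lambda^{1/2}h_1\leq C\varepsilon\Lambda_m^{1/2}\Theta$. Therefore
\begin{equation}\label{commTheta}
\norm{\nu^{-1/2}[Y,\Theta]w}\leq C\varepsilon\norm{\Lambda_m^{1/2}\Theta w}+C\norm{\Theta w},
\end{equation}
with $C$ independent of $\varepsilon$ and $m$.

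The function $\Theta w$ solves \eqref{gal} with data $\Theta g$ and $\Theta f+[Y,\Theta]w$. Apply Step 1 on $(0,t)$, together with \eqref{nuLam} and \eqref{commTheta}. For a small $\varepsilon$, independent of $m$, the first term on the right of \eqref{commTheta} is absorbed, and we get
\begin{equation*}
\norm{\Theta w(t)}^2+\int_0^t\norm{\Lambda_m^{1/2}\Theta w}^2\lesssim\norm{\Theta g}^2+\int_0^t\norm{\Lambda_m^{-1/2}\Theta f}^2+\int_0^t\norm{\Theta w}^2 .
\end{equation*}
For this fixed $\varepsilon$, the weights $\Theta$ and $\Lambda_m^\sigma\omega^q$ are comparable. Gr\"onwall's inequality finishes the proof.
\end{proof}

\begin{corollary}\label{cor:smooth}
For $\sigma\in\R$, $p\in\Z_+$, $m\in\Z_+\cup\{\infty\}$ and $0<t\leq T$,
\begin{equation*}
\norm{\Lambda_m^{\sigma+p}S_m(t)g}\lesssim t^{-p}\norm{\Lambda_m^\sigma g}.
\end{equation*}
In particular, $S(t)$ maps $\cH$ into $\cH^\infty$.
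\end{corollary}

\begin{proof}
Let $w(t)=S_m(t)g$. Proposition \ref{prop:sub}, started at a time $t'<t$, gives $\norm{\Lambda_m^{\sigma+1/2}w(t)}\lesssim\norm{\Lambda_m^{\sigma+1/2}w(t')}$. Square, integrate over $t'\in(0,t)$ and use the proposition again. This gives $t\norm{\Lambda_m^{\sigma+1/2}w(t)}^2\lesssim\norm{\Lambda_m^\sigma g}^2$. Now iterate $2p$ times with time step $t/(2p)$.
\end{proof}

\section{Proof of Theorem \ref{Thm1} and Corollary \ref{cor:Hk}}\label{sec:thm1}

Let $m\in\Z_+$, and put
\begin{equation*}
J:=\chi(\Lambda/m),\qquad\tau:=\frac{\Lambda_m}{m}=\frac{\Lambda}{\Lambda+m},\qquad e_m:=Ju-u_m .
\end{equation*}
Then $P_mJ=J$ and $u-u_m=(1-J)u+e_m$. The next lemma bounds $e_m$ by the high frequency parts of the solution and the data.

\begin{lemma}\label{lem:em}
Let the data be smooth, and let $\sigma,q\in\R$ and $L\geq0$. Then
\begin{equation*}
\norm{\Lambda_m^\sigma\omega^qe_m}_{\L^\infty_t}+m^{1/2}\norm{\Lambda_m^\sigma\omega^qe_m}_{\L^2_t}\lesssim m^\sigma\cR_{L,q},
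\end{equation*}
where
\begin{equation*}
\cR_{L,q}:=\norm{\tau^L\omega^qg}+\norm{\tau^L\Lambda^{1/2}\omega^qu}_{\L^2_t}+m^{-1/2}\norm{\tau^L\omega^qP_mf}_{\L^2_t}.
\end{equation*}
\end{lemma}

\begin{proof}
The function $e_m$ solves \eqref{gal} with initial value $-(1-J)g$ and source $[Y,J]u-(1-J)f$. The symbol $1-J$ is supported where $\Lambda\geq m/2$, and $\lambda^j\partial_\lambda^jJ$ is bounded for $j\leq2$. The difference of $J$ in $n$ is $O(1/m)$ and is supported where $m/5\leq\Lambda\leq m$. On both sets $1/6\leq\tau\leq1$. Hence Lemma \ref{lem:comm} applies to $1-J$ with $h_0=C\tau^{L-\sigma}$ and $h_1=C\Lambda^{-1}\tau^{L-\sigma}$. Using \eqref{nuLam} and $\omega^{1/2}\leq\Lambda^{3/2}$, we obtain
\begin{equation*}
\norm{\Lambda_m^{\sigma-1/2}\omega^qP_m[Y,J]u}\leq2m^\sigma\norm{\tau^\sigma\nu^{-1/2}\omega^q[Y,J]u}\lesssim m^\sigma\norm{\tau^L\Lambda^{1/2}\omega^qu}.
\end{equation*}
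Also $\Lambda_m^{\sigma'}(1-J)\lesssim m^{\sigma'}\tau^L$ for every real $\sigma'$. Proposition \ref{prop:sub} now gives
\begin{equation*}
\norm{\Lambda_m^\sigma\omega^qe_m}_{\L^\infty_t}+\norm{\Lambda_m^{\sigma+1/2}\omega^qe_m}_{\L^2_t}\lesssim m^\sigma\cR_{L,q}.
\end{equation*}
The lemma follows by using this with $\sigma$ and with $\sigma-1/2$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm1}(i)}
Since $\nu\leq\Lambda$, the case $m=\infty$ of Proposition \ref{prop:sub} gives
\begin{equation}\label{reg}
\norm{\Lambda^s\omega^qu}_{\L^\infty_t}+\norm{\Lambda^{s+1/2}\omega^qu}_{\L^2_t}\lesssim\cN_{s,q}.
\end{equation}
On the support of $1-J$ we have $\Lambda^r\lesssim m^{r-s}\Lambda^s$ and $m+N\leq3\Lambda$. So $(1-J)u$ obeys the bound in \eqref{main}.

Since $\tau\leq\Lambda/m$, and $\nu\leq2m$ on $P_m\cH$, \eqref{reg} also gives $\cR_{s,q}\lesssim m^{-s}\cN_{s,q}$. On $P_m\cH$ we have $m+N\leq2m$. If $r\leq0$, then $\Lambda^r\leq\Lambda_m^r$, and Lemma \ref{lem:em} with $\sigma=r$ and $L=s$ gives the required bound for $e_m$. If $0<r\leq s$, then $\Lambda^r\lesssim m^r+\omega^{r/3}$ on $P_m\cH$. Lemma \ref{lem:em} with $\sigma=0$ bounds the contribution of $e_m$ by a constant times
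\begin{equation*}
m^r\cR_{s,q}+\cR_{s-r,q+r/3}\lesssim m^{r-s}\bigl(\cN_{s,q}+\cN_{s-r,q+r/3}\bigr)\leq2m^{r-s}\cN_{s,q}.
\end{equation*}
This proves \eqref{main}.\qed

\subsection{Proof of Theorem \ref{Thm1}(ii)}\label{sec:lower}
Fix $\varphi\in C_0^\infty(D)$ with unit norm in $\L^2_\eta$, and let $g=\varphi(x)\psi_{m+1}(v_1)$. On degree $m+1$ we have $m\leq\Lambda\leq(m+2)\omega^{1/3}$. Hence $\norm{g}_{\X^{\sigma,q'}}\lesssim m^\sigma$ for all real $\sigma,q'$. Moreover,
\begin{equation*}
\norm{u(t)-g}\leq t\norm{\cL g}\lesssim mt,
\end{equation*}
so $|(u(t),g)|\geq1/2$ for $0\leq t\leq c/m$, where $0<c\leq T$. For these $t$ and every $w\in P_m\cH$,
\begin{equation*}
\tfrac12\leq|(u(t)-w,g)|\leq\norm{u(t)-w}_{\X^{r,q}}\norm{g}_{\X^{-r,-q}}.
\end{equation*}
Thus $\norm{u(t)-w}_{\X^{r,q}}\gtrsim m^r\gtrsim m^{r-s}\norm{g}_{\X^{s,q}}$ on an interval of length $c/m$. Both lower bounds follow.\qed

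\subsection{Proof of Theorem \ref{Thm1}(iii)}
Take $L=s+1$. Since $m^{1/2}(1-J)\lesssim\tau^L\Lambda^{1/2}$, Lemma \ref{lem:em} gives
\begin{equation*}
m\norm{u-u_m}^2_{\L^2_t}\lesssim\norm{\tau^Lg}^2+\norm{\tau^L\Lambda^{1/2}u}^2_{\L^2_t}.
\end{equation*}
As $\sum_mm^{2s-1}(\Lambda/(\Lambda+m))^{2L}\lesssim\Lambda^{2s}$, the upper bound in \eqref{inverse} follows from \eqref{reg}.

For the lower bound, suppose first that $g\in\cH^\infty$. We have
\begin{equation*}
\frac12\frac{\mathrm d}{\mathrm dt}\norm{\Lambda^su}^2=-\norm{N^{1/2}\Lambda^su}^2+\re([Y,\Lambda^s]u,\Lambda^su).
\end{equation*}
By \eqref{commTheta} with $\varepsilon=1$ and $m=\infty$, both $\norm{\Lambda^su}^2$ and its derivative are bounded in absolute value by $C\norm{\nu^{1/2}\Lambda^su}\norm{\Lambda^{s+1/2}u}$. The embedding $W^{1,1}(0,T)\subset C([0,T])$ and \eqref{reg} give
\begin{equation*}
\norm{\Lambda^sg}^2\lesssim\norm{\nu^{1/2}\Lambda^su}_{\L^2_t}\norm{\Lambda^sg}.
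\end{equation*}
Now use $\nu^{1/2}\Lambda^s\leq\delta\Lambda^{s+1/2}+C_\delta\nu^{s+1/2}$ with $\delta$ small, and \eqref{reg} once more. We obtain
\begin{equation}\label{trace}
\norm{\Lambda^sg}\lesssim\norm{\nu^{s+1/2}u}_{\L^2_t}.
\end{equation}
For general $g\in\cH$, Corollary \ref{cor:smooth} allows us to apply this to $u(t_0)$ on the interval $(t_0,t_0+T/2)$. Letting $t_0\to0$ shows that \eqref{trace} still holds. Finally,
\begin{equation*}
\norm{\nu^{s+1/2}u}^2\lesssim\norm{u}^2+\sum_{m\geq1}m^{2s}\norm{(I-P_m)u}^2\leq\norm{g}^2+\sum_{m\geq1}m^{2s}\norm{u-u_m}^2,
\end{equation*}
and integration in time completes the proof.\qed

\subsection{Proof of Corollary \ref{cor:Hk}}
We use \eqref{Gamma}, and note that $\Lambda\leq\Gamma$, $\omega^{1/2}\leq\Gamma$ and $\Gamma^l\lesssim\Lambda^l+\omega^{l/2}$. Then \eqref{cor1} follows from \eqref{main} with $(r,s,q)=(l,k,0)$ and $(r,s,q)=(0,k-l,l/2)$.

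To prove \eqref{cor2}, observe that $3l\leq2k+1$ implies $l\leq k$. By \eqref{Bbound},
\begin{equation}\label{Lbound}
\norm{\kappa\cL w}\lesssim\norm{\kappa\nu^{1/2}\Gamma w}
\end{equation}
for moderate $\kappa$. We first claim that
\begin{equation}\label{dtu}
\norm{\nu^{(1-i)/2}\Gamma^{k-i}\partial_t^iu}_{\L^2_t}\lesssim\mathcal M_k,\qquad0\leq i\leq k .
\end{equation}
For $i=0$ this is \eqref{reg} with $(s,q)=(k,0)$ and $(0,k/2)$. The inductive step follows from \eqref{Lbound} and $\partial_t^iu=\cL\partial_t^{i-1}u+\partial_t^{i-1}f$.

Next we show by induction on $i$ that
\begin{equation}\label{dte}
\norm{\Gamma^j\partial_t^i(u-u_m)}_{\L^2_t}\lesssim m^{j+\frac32i-k-\frac12}\mathcal M_k,\qquad i+j\leq l,
\end{equation}
which implies \eqref{cor2}. The case $i=0$ is \eqref{cor1}. For $i\geq1$,
\begin{equation*}
\partial_t^i(u-u_m)=P_m\cL\partial_t^{i-1}(u-u_m)+(I-P_m)\partial_t^iu .
\end{equation*}
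By \eqref{Lbound} with $\kappa=\nu^{-1/2}\Gamma^j$, we have $\norm{\Gamma^jP_m\cL w}\lesssim m^{1/2}\norm{\Gamma^{j+1}w}$. So the induction hypothesis handles the first term. For the second term we use \eqref{dtu}. Since $i+j\leq k$ and $j+\frac32i\leq k+\frac12$, on the range of $I-P_m$ we have
\begin{equation*}
\Gamma^j\leq\nu^{i+j-k}\Gamma^{k-i}\leq m^{j+\frac32i-k-\frac12}\,\nu^{(1-i)/2}\Gamma^{k-i}.
\end{equation*}
This proves \eqref{dte}.

The function $g$ of Section \ref{sec:lower} has $u_m=0$, $\norm{g}_{\rH^k_{x,v}}\lesssim m^k$ and $\norm{\nu^lu}_{\L^2_t}\gtrsim m^{l-1/2}$. Hence \eqref{cor1} is optimal.

For \eqref{cor2}, let $D=\T^d$, $U=0$, $f=0$ and $g=e^{\ii mx_1}\psi_{m+1}(v_1)$; its real part would serve equally well. Again $u_m=0$ and $\norm{g}_{\rH^k_{x,v}}\lesssim m^k$. The function $h:=\cL^lg=(-N-\ii mv_1)^lg$ has degree $m+1+l$, and its component of that degree has norm at least $m^{3l/2}\norm{g}$. By \eqref{reg},
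\begin{equation*}
\norm{N^{1/2}S(t)h}^2\lesssim\norm{\Lambda^{1/2}h}^2\lesssim m\norm{h}^2 .
\end{equation*}
So \eqref{energy} gives $\norm{S(t)h}\geq\norm{h}/2$ for $t\leq c/m$. Since $\partial_t^lu(t)=S(t)h$, we conclude that for all $k,l\geq0$,
\begin{equation}\label{timelower}
\norm{\partial_t^l(u-u_m)}_{\L^2_t}\gtrsim m^{-(k-\frac32l+\frac12)}\norm{g}_{\rH^k_{x,v}}.
\end{equation}
This completes the proof.\qed

\section{Proof of Theorem \ref{Thm2} and Corollary \ref{cor:long}}\label{sec:thm2}

We may assume $T\geq1$. From Section \ref{sec:analytic} on, the letter $s$ denotes a time variable.

\subsection{Proof of Theorem \ref{Thm2}(i)}
Write
\begin{equation*}
E_m(2t)=E_m(t)S(t)+S_m(t)E_m(t).
\end{equation*}
By \eqref{main} with $(r,s,q)=(0,p,0)$ and Corollary \ref{cor:smooth}, the first term has norm $O((mt)^{-p})$. For the second, Corollary \ref{cor:smooth} and \eqref{main} with $(r,s,q)=(-p,0,0)$ give
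\begin{align*}
\norm{S_m(t)E_m(t)g}&\lesssim t^{-p}\norm{\Lambda_m^{-p}E_m(t)g}\\
&\lesssim t^{-p}\bigl(\norm{\Lambda^{-p}E_m(t)g}+m^{-p}\norm{g}\bigr)\lesssim(mt)^{-p}\norm{g}.
\end{align*}
This proves (i).\qed

\subsection{Analytic smoothing}\label{sec:analytic}
Let $D=\T^d$ and let $U$ be real analytic. We use Fourier series in $x$, with frequency $\xi\in\Z^d$, and the norm $\norm{\cdot}_0$ of $\L^2((2\pi)^{-d}\ud x\ud\mu)$, which is equivalent to $\norm{\cdot}$. Choose $y_0\in(0,1]$ such that
\begin{equation}\label{anU}
\sum_\xi e^{2\sqrt d\,y_0|\xi|}\,|\widehat{\nabla U}(\xi)|<\infty .
\end{equation}

We shall use the auxiliary problem
\begin{equation}\label{aux}
\partial_sw+Nw+v\cdot\nabla_xw=p_1\cdot\nabla_vw+p_2\cdot\nabla_v^*w+p_0w,\qquad w(0)=g,
\end{equation}
with bounded complex coefficients $p_j(s,x)$. Its right-hand side $F$ satisfies $\norm{\nu^{-1/2}F}_0\leq C\norm{w}_0$. By Proposition \ref{prop:wp} for $U=0$, the $k$th term of the Picard series is therefore bounded by $C^k\norm{g}_0/\sqrt{k!}$, locally uniformly in the coefficients. Hence \eqref{aux} has a unique weak solution, and this solution depends holomorphically on $p_0,p_1,p_2\in\L^\infty$. By \eqref{energy} and Young's inequality,
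\begin{equation}\label{auxest}
\norm{w(t)}_0\leq\norm{g}_0\exp\Bigl(C\int_0^t\sup_x\bigl(|p_0|+|p_1|^2+|p_2|^2\bigr)\ud s\Bigr).
\end{equation}

\begin{lemma}\label{lem:an}
There are $\delta,C>0$ such that for $0<y\leq y_0$, $0<t\leq1$ and $2t\leq t'\leq T+1$,
\begin{equation*}
\norm*{\exp\bigl(\tfrac12y|\nabla_x|+\tfrac12\delta\sqrt y\,\nu^{3/4}\bigr)S(t')g}_0\leq Ce^{Cy^2/t^3}\norm{g}_0 .
\end{equation*}
\end{lemma}

\begin{proof}
We may take $g\in\cH^\infty$. Let $u(s)=S(s)g$.

\smallskip\noindent\emph{Step 1: analyticity in $x$.} For $\zeta\in\R^d$ and $0\leq s\leq t$, put
\begin{equation*}
a(s):=\bigl(3(s/t)^2-2(s/t)^3\bigr)\zeta,\qquad b(s):=a'(s),
\end{equation*}
and
\begin{equation*}
w_\zeta(s,x,v):=e^{-b\cdot v/2-b\cdot b/4}\,u(s,x+a,v+b).
\end{equation*}
This amounts to translating the Schwartz function $e^{-|v|^2/4}u$, so $w_\zeta$ is smooth with values in $\cH^\infty$. We have $w_\zeta(0)=g$ and $w_\zeta(t,x,v)=u(t,x+\zeta,v)$. The transformation turns $\nabla_v$ and $\nabla_v^*$ into $\nabla_v+b/2$ and $\nabla_v^*+b/2$. Differentiating it in $s$ produces $a'\cdot\nabla_x+\frac12b'\cdot(\nabla_v-\nabla_v^*)$. Since $a'=b$, the additional $x$-derivatives cancel, and $w_\zeta$ solves \eqref{aux} with
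\begin{gather*}
p_1=\nabla U(x+a)+\tfrac12(b'-b),\qquad p_2=-\tfrac12(b'+b),\\
p_0=\tfrac12b\cdot\nabla U(x+a)-\tfrac14b\cdot b .
\end{gather*}
By \eqref{anU}, these coefficients extend holomorphically to $\zeta\in\mathbb C^d$ with $|\operatorname{Im}\zeta|<2\sqrt d\,y_0$. So does the solution $w_\zeta$ of \eqref{aux}. The identity $\widehat{w_\zeta}(t,\xi)=e^{\ii\zeta\cdot\xi}\,\widehat u(t,\xi)$ holds for real $\zeta$, and therefore for all these $\zeta$.

Take $\zeta=\pm\ii\sqrt d\,y\,\mathbf e_j$. Then $|b|+|b'|\lesssim y/t^2$. Since $e^{y|\xi|}\leq\sum_{j,\pm}e^{\pm\sqrt d\,y\xi_j}$, \eqref{auxest} gives
\begin{equation}\label{anx}
\norm{e^{y|\nabla_x|}u(t)}_0\leq Ce^{Cy^2/t^3}\norm{g}_0 .
\end{equation}

\smallskip\noindent\emph{Step 2: decay of the Hermite coefficients.} For $0<\delta\leq1$, $R>0$ and $s\geq0$ let
\begin{equation*}
\Phi(s,n,\xi):=\min\Bigl\{R,\ \bigl(y^2|\xi|^2+\delta^2y\min\{s/t,1\}^2(n+1)^{3/2}\bigr)^{1/2}\Bigr\}.
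\end{equation*}
Write $\Delta_n:=\Phi(s,n+1,\xi)-\Phi(s,n,\xi)$. The following bounds are elementary for $R=\infty$, and they are preserved by taking the minimum with $R$:
\begin{gather}
0\leq\Delta_n\leq1,\qquad|\xi|\Delta_n\leq2\delta^2\sqrt{n+1},\qquad|\Phi(s,n,\xi)-\Phi(s,n,\xi')|\leq y|\xi-\xi'|,\label{Phi1}\\
0\leq\partial_s\Phi\leq\sqrt y\,t^{-1}(n+1)^{3/4}\mathbf 1_{s<t}\leq\tfrac14(n+1)+Cy^2t^{-4}\mathbf 1_{s<t}.\label{Phi2}
\end{gather}
Let $z(s):=e^{\Phi(s)}u(t+s)$, with components $z_{n,\xi}$ of degree $n$ and frequency $\xi$. On frequency $\xi$ we have $v\cdot\nabla_x=\ii\xi\cdot(\nabla_v+\nabla_v^*)$. Hence \eqref{Phi1} gives
\begin{align*}
|\re(e^\Phi v\cdot\nabla_xe^{-\Phi}z,z)_0|&\leq\sum_{n,\xi}2\sinh(\Delta_n)|\xi|\sqrt{n+1}\,\norm{z_{n,\xi}}_0\norm{z_{n+1,\xi}}_0\\
&\leq C\delta^2\norm{\nu^{1/2}z}_0^2 .
\end{align*}
The operator $\nabla_v$ lowers the degree, and $\Phi$ is nondecreasing in $n$. So \eqref{Phi1}, \eqref{anU} and Young's convolution inequality give
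\begin{equation*}
\norm{e^\Phi\nabla U\cdot\nabla_ve^{-\Phi}z}_0\leq C\norm{N^{1/2}z}_0 .
\end{equation*}
Fix $\delta$ so that $C\delta^2\leq1/4$. The dissipation $\norm{N^{1/2}z}_0^2$ then absorbs the leading parts of these two terms and of the term coming from \eqref{Phi2}. We are left with
\begin{equation*}
\frac{\mathrm d}{\mathrm ds}\norm{z}_0^2\leq C\bigl(1+y^2t^{-4}\mathbf 1_{s<t}\bigr)\norm{z}_0^2 .
\end{equation*}
The norm of $z(0)$ is bounded by \eqref{anx}. We integrate up to $s=t'-t\geq t$ and let $R\to\infty$.
\end{proof}

\begin{lemma}\label{lem:ES}
There is $c>0$ such that for $0<t\leq m^{-1/4}$ and $0\leq s\leq T$,
\begin{equation*}
\norm{S(t)E_m(s)}=\norm{E_m(s)S(t)}\lesssim\Bigl(1+\frac{s}{mt^2}\Bigr)e^{-cmt}.
\end{equation*}
\end{lemma}

\begin{proof}
The equality follows from the formula for the adjoints in Proposition \ref{prop:wp}. Let $w(s):=S(t+s)g$ and $J_0:=\chi(N/m)$. The function $J_0w(s)-S_m(s)w(0)$ solves \eqref{gal} with initial value $-(1-J_0)w(0)$ and source $[Y,J_0]w$. By Duhamel's formula,
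\begin{equation*}
\norm{E_m(s)S(t)g}\leq\norm{(1-J_0)w(s)}+\norm{(1-J_0)w(0)}+\int_0^s\norm{[Y,J_0]w}.
\end{equation*}
Let $\Pi$ be the projection onto $\nu\geq m/2$. Formula \eqref{split} holds for $J_0$ with $A=0$. The difference $J_0^\flat$ is $O(1/m)$ and is supported where $m/2\leq\nu\leq m$. Thus
\begin{equation*}
\norm{[Y,J_0]w}\lesssim m^{-1/2}\norm{(1+|\nabla_x|)\Pi w}_0,\qquad\norm{(1-J_0)w}\lesssim\norm{\Pi w}_0 .
\end{equation*}
Lemma \ref{lem:an}, with $t/2$ in place of $t$, now gives
\begin{equation*}
\norm{E_m(s)S(t)}\lesssim\bigl(1+sm^{-1/2}y^{-1}\bigr)\exp\bigl(Cy^2t^{-3}-\tfrac14\delta\sqrt y\,m^{3/4}\bigr).
\end{equation*}
Choose $y=c_1m^{1/2}t^2$ with $0<c_1\leq y_0$, which is admissible because $t\leq m^{-1/4}$. The exponent equals $(Cc_1^2-\frac14\delta\sqrt{c_1})mt$, and its coefficient is negative for small $c_1$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm2}(ii)}
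We use the identity
\begin{equation*}
E_m(2t)=E_m(t)S(t)+S(t)E_m(t)-E_m(t)^2 .
\end{equation*}
By Lemma \ref{lem:ES} it implies
\begin{equation}\label{double}
\norm{E_m(2t)}\leq C_1e^{-cmt}+\norm{E_m(t)}^2,\qquad m^{-1}\leq t\leq m^{-1/4}.
\end{equation}
Choose $K\geq1$ so large that $C_1e^{-cK2^j}\leq2^{-2-2^{j+1}}$ for all $j\geq0$, and that $\norm{E_m(t)}\leq1/4$ for $K/m\leq t\leq1$. The latter is possible by part (i).

If $mt<K$, the claim follows from $\norm{E_m(t)}\leq2$. If $K/m\leq t\leq m^{-1/4}$, write $t=2^kt_0$ with an integer $k\geq0$ and $K\leq mt_0<2K$. Induction with \eqref{double} gives $\norm{E_m(2^jt_0)}\leq2^{-1-2^j}$ for $0\leq j\leq k$. Hence $\norm{E_m(t)}\leq2^{-mt/(2K)}$. This proves (ii) for $t\leq t_*:=m^{-1/4}$.

For $t_*<t\leq T$ we write
\begin{equation*}
E_m(t)=E_m(t-t_*)S(t_*)+S_m(t-t_*)E_m(t_*).
\end{equation*}
By Lemma \ref{lem:ES} and the case already proved, both terms are $O(\exp(-cm^{3/4}))$.\qed

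\subsection{Proof of Theorem \ref{Thm2}(iii)}
The solution depends only on $(x_1,v_1)$, so we take $d=1$. For $\varepsilon\in\mathbb C$, let $u^\varepsilon$ solve \eqref{aux} with $p_1=\varepsilon V'$, $p_0=p_2=0$ and $g=v$. Then $\varepsilon\mapsto u^\varepsilon(t)$ is entire, and $u^0(t)=e^{-t}v$.

Since $V$ is not entire, there are $C_0$ and an infinite set $\Xi\subset\Z_+$ such that $|\widehat V(\xi)|\geq e^{-C_0\xi}$ for $\xi\in\Xi$. For such $\xi$ put
\begin{equation*}
n:=\lceil\xi^{4/3}\rceil,\qquad G_\xi(\varepsilon):=\varepsilon^{-1}\bigl(u^\varepsilon(t),e^{\ii\xi x}\psi_n\bigr)_0 .
\end{equation*}
The function $G_\xi$ is entire, because $u^0$ does not depend on $x$.

We first bound $G_\xi(0)$ from below. Let $\vartheta(s):=\xi(1-e^{-s})$. For $U=0$, the solution with initial value $e^{\ii\xi x}$ is
\begin{equation*}
\exp\Bigl(\ii\xi x-\ii\vartheta(s)v-\int_0^s\vartheta^2\Bigr),
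\end{equation*}
as one checks by differentiation. Moreover $\int e^{-\ii\vartheta v}\psi_n\ud\mu=(-\ii\vartheta)^ne^{-\vartheta^2/2}/\sqrt{n!}$. The first order term of the Picard series therefore gives
\begin{equation*}
|G_\xi(0)|=\xi|\widehat V(\xi)|\int_0^te^{s-t}\,\frac{\vartheta(s)^ne^{-\vartheta(s)^2/2}}{\sqrt{n!}}\exp\Bigl(-\int_0^s\vartheta^2\Bigr)\ud s .
\end{equation*}
The integrand is nonnegative, and we keep only the interval on which $\sqrt n\leq\vartheta(s)\leq\sqrt n+1$. For large $\xi$, this interval has length at least $1/\xi$ and lies in $[0,C\sqrt n/\xi]\subset[0,t]$. On it, $\int_0^s\vartheta^2\lesssim n^{3/2}/\xi\lesssim\xi$, and Stirling's formula gives $\vartheta^ne^{-\vartheta^2/2}/\sqrt{n!}\gtrsim n^{-1/4}$. Hence
\begin{equation}\label{G0}
|G_\xi(0)|\geq e^{-C\xi}\qquad\text{for all large }\xi\in\Xi .
\end{equation}

We now pass to real $\varepsilon\neq0$. Fix $R>0$. By the maximum principle, $|G_\xi|\leq M$ on the disc $|\varepsilon|<2R$, with $M$ independent of $\xi$. The Riesz decomposition gives
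\begin{equation*}
\log(M/|G_\xi|)=h+\sum_a\mathcal G(\cdot,a),
\end{equation*}
where $h\geq0$ is harmonic, $\mathcal G\geq0$ is the Green function of the disc, and $a$ runs over the zeros of $G_\xi$ in the disc. By Harnack's inequality, $h\leq3h(0)$ on $[-R,R]$. Also
\begin{equation*}
\int_{-R}^R\mathcal G(\varepsilon,a)\ud\varepsilon\leq C_R\,\mathcal G(0,a).
\end{equation*}
For $|a|\geq3R/2$ this is Harnack's inequality again. For $|a|<3R/2$ the left side is bounded, and $\mathcal G(0,a)\geq\log(4/3)$. With \eqref{G0} we obtain
\begin{equation*}
\int_{-R}^R\log\frac{M}{|G_\xi(\varepsilon)|}\ud\varepsilon\leq C_R\log\frac{M}{|G_\xi(0)|}\leq C_R'\,\xi .
\end{equation*}
By Fatou's lemma, for almost every $\varepsilon\in[-R,R]$ there is $C_\varepsilon$ such that $|G_\xi(\varepsilon)|\geq e^{-C_\varepsilon\xi}$ for infinitely many $\xi\in\Xi$. For $m=n-1$ we have $\norm{(I-P_m)u^\varepsilon(t)}_0\geq|\varepsilon G_\xi(\varepsilon)|$ and $\xi\leq(m+1)^{3/4}$. Since $R$ was arbitrary, (iii) follows.\qed

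\subsection{Proof of Corollary \ref{cor:long}}
The operators $S(t)$ and $S_m(t)$ fix the constants and preserve $\cH_0$, so it suffices to work on $\cH_0$. Choose $t_0\geq1$ such that $S(t_0)$ has norm at most $1/4$ there. By Theorem \ref{Thm2}(i), there is $m_0$ such that $S_m(t_0)$ has norm at most $1/2$ on $\cH_0$ for $m\geq m_0$. Any $t\geq t_0$ can be written as $t=kt_1$ with $k\in\Z_+$ and $t_1\in[t_0,2t_0]$. Then
\begin{equation*}
\norm{E_m(t)}=\norm[\Big]{\sum_{j=0}^{k-1}S_m(t_1)^jE_m(t_1)S(t_1)^{k-1-j}}\leq k2^{1-k}\norm{E_m(t_1)}.
\end{equation*}
Theorem \ref{Thm2} with $T=2t_0$ bounds $\norm{E_m(t_1)}$ and also covers the range $1\leq t\leq t_0$.\qed

\begin{thebibliography}{AAMN24}

\bibitem[AAMN24]{AAMN} D.~Albritton, S.~Armstrong, J.-C.~Mourrat and M.~Novack, \emph{Variational methods for the kinetic Fokker--Planck equation}, Anal. PDE \textbf{17} (2024), 1953--2010.

\bibitem[AHN23]{AHN} B.~Avelin, M.~Hou and K.~Nystr\"om, \emph{A Galerkin type method for kinetic Fokker Planck equations based on Hermite expansions}, arXiv:2305.14234.

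\bibitem[BF22]{BF} A.~Blaustein and F.~Filbet, \emph{On a discrete framework of hypocoercivity for kinetic equations}, arXiv:2210.02107.

\bibitem[Bou02]{Bou} F.~Bouchut, \emph{Hypoelliptic regularity in kinetic equations}, J. Math. Pures Appl. \textbf{81} (2002), 1135--1159.

\bibitem[BSTW77]{BSTW} J.~H.~Bramble, A.~H.~Schatz, V.~Thom\'ee and L.~B.~Wahlbin, \emph{Some convergence estimates for semidiscrete Galerkin type approximations for parabolic equations}, SIAM J. Numer. Anal. \textbf{14} (1977), 218--241.

\bibitem[Bri56]{Bri} H.~C.~Brinkman, \emph{Brownian motion in a field of force and the diffusion theory of chemical reactions. II}, Physica \textbf{22} (1956), 149--155.

\bibitem[CBXF26]{CBXF} Y.~Cai, A.~Blaustein, T.~Xiong and F.~Filbet, \emph{Discrete hypocoercive estimates for discontinuous Galerkin methods: application to the Vlasov--Poisson--Fokker--Planck system}, arXiv:2603.26218.

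\bibitem[DMS15]{DMS} J.~Dolbeault, C.~Mouhot and C.~Schmeiser, \emph{Hypocoercivity for linear kinetic equations conserving mass}, Trans. Amer. Math. Soc. \textbf{367} (2015), 3807--3828.

\bibitem[DG26]{DG} Z.~Dong and E.~H.~Georgoulis, \emph{Hypocoercivity-preserving space-time Galerkin methods for kinetic Fokker--Planck equations}, arXiv:2606.29621.

\bibitem[FT89]{FT} C.~Foias and R.~Temam, \emph{Gevrey class regularity for the solutions of the Navier--Stokes equations}, J. Funct. Anal. \textbf{87} (1989), 359--369.

\bibitem[FGT02]{FGT} J.~C.~M.~Fok, B.~Guo and T.~Tang, \emph{Combined Hermite spectral-finite difference method for the Fokker--Planck equation}, Math. Comp. \textbf{71} (2002), 1497--1528.

\bibitem[Gra49]{Gra} H.~Grad, \emph{On the kinetic theory of rarefied gases}, Comm. Pure Appl. Math. \textbf{2} (1949), 331--407.

\bibitem[GW12]{GW} A.~Guillin and F.-Y.~Wang, \emph{Degenerate Fokker--Planck equations: Bismut formula, gradient estimate and Harnack inequality}, J. Differential Equations \textbf{253} (2012), 20--40.

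\bibitem[Her07]{Her} F.~H\'erau, \emph{Short and long time behavior of the Fokker--Planck equation in a confining potential and applications}, J. Funct. Anal. \textbf{244} (2007), 95--118.

\bibitem[HN04]{HN} F.~H\'erau and F.~Nier, \emph{Isotropic hypoellipticity and trend to equilibrium for the Fokker--Planck equation with a high-degree potential}, Arch. Ration. Mech. Anal. \textbf{171} (2004), 151--218.

\bibitem[NZ20]{NZ} L.~Niebel and R.~Zacher, \emph{Kinetic maximal $L^2$-regularity for the (fractional) Kolmogorov equation}, arXiv:2006.11531.

\bibitem[Ris89]{Ris} H.~Risken, \emph{The Fokker--Planck equation}, 2nd ed., Springer, Berlin, 1989.

\bibitem[RS18]{RS} J.~Roussel and G.~Stoltz, \emph{Spectral methods for Langevin dynamics and associated error estimates}, ESAIM Math. Model. Numer. Anal. \textbf{52} (2018), 1051--1083.

\bibitem[SGT20]{SGT} N.~Sarna, J.~Giesselmann and M.~Torrilhon, \emph{Convergence analysis of Grad's Hermite expansion for linear kinetic equations}, SIAM J. Numer. Anal. \textbf{58} (2020), 1164--1194.

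\bibitem[Vil09]{Vil} C.~Villani, \emph{Hypocoercivity}, Mem. Amer. Math. Soc. \textbf{202} (2009), no.~950.

\end{thebibliography}

\end{document}
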